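\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tm}{\widetilde m}
\newcommand{\ld}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\pmu}{\partial_\mu}
\DeclareMathOperator{\Var}{Var}
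\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title[Non-linear functionals of empirical measures: a short proof]{Central limit theorem over non-linear functionals of empirical measures: a short proof by exchanging one observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jourdain and Tse established a central limit theorem for nonlinear functionals of the empirical measure of an i.i.d.\ sample, under local assumptions on the linear functional derivative. Their proof inserts the observations one after another and applies the central limit theorem for martingale arrays. We prove the same theorem, under the same assumptions, by exchanging a single observation with an independent copy. The von Mises remainder is shown to be negligible by testing it against a bounded function of itself, and the classical central limit theorem does the rest. As an application, we recover their theorem on the mean-field fluctuation of interacting diffusions, under weaker assumptions.
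\end{abstract}

\maketitle

\section{Introduction and notations}

Let $m^N=\frac1N\sum_{i=1}^N\delta_{\zeta_i}$ be the empirical measure of i.i.d.\ random vectors with law $m_0$. The classical central limit theorem (CLT) describes the fluctuations of $U(m^N)$ when the functional $U$ is linear. For nonlinear $U$, the method going back to von Mises \cite{vM} is to write
\begin{equation}\label{vonmises}
U(\mu)-U(m_0)=\int\ld U(m_0,x)\,(\mu-m_0)(dx)+R(\mu),
\end{equation}
and the whole problem is to show that $\sqrt N R(m^N)$ tends to $0$ in probability. Boos and Serfling \cite{BS} and Dudley \cite{D90} obtain this from differentiability of Fr\'echet type, for a norm in which $m^N-m_0$ has order $N^{-1/2}$. Delarue, Lacker and Ramanan \cite{DLR} and Szpruch and Tse \cite{ST} estimate moments instead, using derivatives of higher order.

The main theorem of Jourdain and Tse \cite[Theorem 3.1]{JT} requires neither such a norm nor a second derivative. It asks that $\ld U$ exist near $m_0$, be continuous at $m_0$, and be H\"older continuous with exponent $\alpha>\frac12$ for a weighted total variation distance. Its proof replaces \eqref{vonmises} by a telescoping sum along the measures $m_0+\frac1N\sum_{j\le i}(\delta_{\zeta_j}-m_0)$, $0\le i\le N$. These measures are shown to converge to $m_0$ almost surely and uniformly in $i$, and are stopped when they leave a ball. The sum is then compared with a martingale, whose bracket and conditional Lindeberg sums are analysed in order to apply the CLT for martingale arrays. Flenghi and Jourdain \cite{FJ} extend this scheme to non-identically distributed samples and to Markov chains. We know of no other proof under the hypotheses of \cite{JT}.

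Our purpose is to show that the remainder in \eqref{vonmises} can be treated directly. Put $Z_N=\sqrt NR(m^N)$. Integration along the segment from $m_0$ to $m^N$ gives $Z_N=\sqrt N\int g(m^N,x)(m^N-m_0)(dx)$ for a small function $g$. Let $\tm^N$ and $\widetilde Z_N$ be obtained by replacing $\zeta_1$ with an independent copy. Leaving localisation aside, symmetry alone yields
\begin{equation}\label{idea}
\E[Z_N\tanh Z_N]=\sqrt N\,\E\big[g(m^N,\zeta_1)\tanh Z_N-g(\tm^N,\zeta_1)\tanh\widetilde Z_N\big].
\end{equation}
The replacement changes $g$ by $O(N^{-\alpha})$. It changes $\tanh Z_N$ by $O(N^{-1/2})$, and this change is multiplied by $g=o(1)$. Hence \eqref{idea} tends to $0$, and so does $Z_N$. Localisation adds one more factor, a Lipschitz cut-off, to the same product. The telescoping sum, the uniform convergence, the stopping time and the martingale CLT with its two conditions all disappear. The only limit theorems used are the law of large numbers and the CLT for i.i.d.\ variables.

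The ingredients of \eqref{idea} have a history. The exchange identity (Lemma \ref{exchange}) is standard in the theory of algorithmic stability, see Bousquet and Elisseeff \cite[Lemma 7]{BE}, and resampling is used by Chassagneux, Szpruch and Tse \cite{CST} to study the bias of $U(m^N)$. Computing $\E[Zf(Z)]$ by means of an exchangeable pair is Stein's idea \cite{Stein}, which Chatterjee \cite{Ch} turned into a method for proving concentration. The closest result that we know is due to Chen, Syrgkanis and Austern \cite{CSA}, who show that expressions like $Z_N$ are negligible by expanding a square and resampling two observations. They need the effect of resampling to be $o(N^{-1/2})$ in $L^2$, whereas the H\"older bound of \cite{JT} holds only locally and need not be square integrable. The bounded factor in \eqref{idea} allows us to work in $L^1$ instead.

The CLT is applied in \cite[Theorem 4.13]{JT} to the fluctuations of interacting diffusions around their McKean--Vlasov limit. (See \cite{PW} for recent results on time-integrated linear functionals under polynomial growth conditions.) We also revisit this application. Once the remainder in \eqref{vonmises} is known to be negligible, the whole fluctuation is asymptotically a normalised sum of i.i.d.\ terms. We use the same It\^o decomposition and the same regularity theorem for the master equation as \cite{JT}, but need fewer derivatives, fewer moments, and no boundedness of the coefficients.

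Section \ref{s2} recalls the linear functional derivative. Section \ref{s3} proves the main theorem, with one routine lemma on the topology checked in the Appendix. Section \ref{s4}, on which that proof does not depend, contains the application.

\subsection{Notations}
We write $a\wedge b$ and $a\vee b$ for minimum and maximum, $\cL(\theta)$ for the law of $\theta$, and $|\tau|$ for the total variation of a signed measure $\tau$. Integrals without a domain are over $\R^d$, and $|x|^0=1$. For $\ell\ge0$, $\cP_\ell(\R^d)$ is the set of probability measures with a finite moment of order $\ell$. With infima over all pairs $(\theta_1,\theta_2)$ having marginal laws $\mu_1$ and $\mu_2$, set
\[
W_\ell(\mu_1,\mu_2)=\inf\big(\E|\theta_1-\theta_2|^\ell\big)^{1/(\ell\vee1)}\quad(\ell>0),\qquad
\underline W(\mu_1,\mu_2)=\inf\E\big[|\theta_1-\theta_2|\wedge1\big],
\]
and let $W_0(\mu_1,\mu_2)=\frac12|\mu_1-\mu_2|(\R^d)$. As is implicit in \cite{JT}, functionals are measurable, so that $U(m^N)$ is a random variable.

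\section{Linear functional derivatives}\label{s2}

\begin{definition}
A \emph{linear functional derivative} of $U:\cP_\ell(\R^d)\to\R$ at $\mu$ is a measurable function $x\mapsto\ld U(\mu,x)$, bounded in absolute value by a multiple of $1+|x|^\ell$, such that
\[
\lim_{h\downarrow0}\frac{U(\mu+h(\nu-\mu))-U(\mu)}h=\int\ld U(\mu,x)\,(\nu-\mu)(dx)\qquad\text{for all }\nu\in\cP_\ell(\R^d).
\]
\end{definition}

It is unique up to an additive constant, which is fixed in \cite{JT} by $\ld U(\mu,0)=0$. With this convention $\ld U(\mu,x)$ is the limit of $n[U(\mu+\frac1n(\delta_x-\mu))-U(\mu+\frac1n(\delta_0-\mu))]$, so it is jointly measurable. We need only the following form of the fundamental theorem of calculus. It also appears in \cite[Theorem 2.3]{JT}, and we include the proof.

\begin{lemma}\label{ftc}
Let $\mu,\nu\in\cP_\ell(\R^d)$ and $\mu_s=\mu+s(\nu-\mu)$. If $\ld U(\mu_s,\cdot)$ exists and $|\ld U(\mu_s,x)|\le C(1+|x|^\ell)$ for all $s\in[0,1]$ and $x\in\R^d$, then
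\[
U(\nu)-U(\mu)=\int_0^1\!\!\int\ld U(\mu_s,x)\,(\nu-\mu)(dx)\,ds.
\]
\end{lemma}

\begin{proof}
We have $\mu_{s+h}=\mu_s+\frac h{1-s}(\nu-\mu_s)$ for $s<1$ and $\mu_{s-h}=\mu_s+\frac hs(\mu-\mu_s)$ for $s>0$. Both one-sided derivatives of $s\mapsto U(\mu_s)$ therefore equal the inner integral, which is bounded. So this function is Lipschitz, and it is the integral of its derivative.
\end{proof}

\section{Central limit theorem over nonlinear functionals by a single exchange}\label{s3}

Fix $\ell\ge0$ and $m_0\in\cP_\ell(\R^d)$. Let $\zeta_0,\zeta_1,\zeta_2,\dots$ be i.i.d.\ with law $m_0$, and set
\[
m^N=\frac1N\sum_{i=1}^N\delta_{\zeta_i},\qquad \tm^N=m^N+\frac1N(\delta_{\zeta_0}-\delta_{\zeta_1}),\qquad w(x)=1+|x|^{\ell/2}.
\]
If $m_0$ is discrete, let $D(\mu_1,\mu_2)=\int(1+|y|^\ell)|\mu_2-\mu_1|(dy)$. Otherwise, let $D=W_\ell$ when $\ell>0$ and $D=\underline W$ when $\ell=0$. Write $B(m_0,r)$ for the $D$-ball in $\cP_\ell(\R^d)$ with centre $m_0$ and radius $r$. The hypotheses below are those of \cite[Theorem 3.1]{JT}, and \eqref{clt} is its conclusion.

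\begin{theorem}\label{main}
Let $U:\cP_\ell(\R^d)\to\R$. Assume that, for some $r>0$, $C<\infty$ and $\alpha\in(\frac12,1]$,
\begin{itemize}
\item $U$ has a linear functional derivative at every point of $B(m_0,r)$;
\item for all $\mu\in B(m_0,r)$ and $x\in\R^d$,
\begin{equation}\label{growth}
\Big|\ld U(\mu,x)\Big|\le Cw(x);
\end{equation}
\item for all $\mu_1,\mu_2\in B(m_0,r)$ and $x\in\R^d$,
\begin{multline}\label{holder}
\Big|\ld U(\mu_2,x)-\ld U(\mu_1,x)\Big|\le C(1+|x|^\ell)\,W_0^\alpha(\mu_1,\mu_2)\\
+C\big(1+|x|^{\ell(1-\alpha)}\big)\Big(\int|y|^\ell\,|\mu_2-\mu_1|(dy)\Big)^\alpha;
\end{multline}
\item as $D(\mu,m_0)\to0$,
\begin{equation}\label{cont}
\sup_{x\in\R^d}\frac1{w(x)}\Big|\ld U(\mu,x)-\ld U(m_0,x)\Big|\longrightarrow0.
\end{equation}
\end{itemize}
Then the remainder defined by \eqref{vonmises} satisfies $\sqrt NR(m^N)\to0$ in probability, and
\begin{equation}\label{clt}
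\sqrt N\big(U(m^N)-U(m_0)\big)\overset d\Longrightarrow\cN\Big(0,\Var\Big(\ld U(m_0,\zeta_1)\Big)\Big).
\end{equation}
\end{theorem}

The proof rests on the following identity.

\begin{lemma}[Exchange of one observation]\label{exchange}
If $H(\mu,x)$ is measurable and $|H(\mu,x)|/w(x)$ is bounded, then
\[
\E\int H(m^N,x)\,(m^N-m_0)(dx)=\E\big[H(m^N,\zeta_1)-H(\tm^N,\zeta_1)\big].
\]
\end{lemma}

\begin{proof}
Since $m^N$ is symmetric in $\zeta_1,\dots,\zeta_N$ and independent of $\zeta_0$, the left-hand side equals $\E H(m^N,\zeta_1)-\E H(m^N,\zeta_0)$. Exchange $\zeta_0$ and $\zeta_1$ in the last expectation.
\end{proof}

To localise, we measure the distance to $m_0$ with a norm. For discrete $m_0$, take $\|\tau\|=\int(1+|y|^\ell)|\tau|(dy)$. Otherwise take
\begin{equation}\label{norm}
\|\tau\|=\sup\Big\{\int f\,d\tau:\ |f|\le1,\ f\text{ is $1$-Lipschitz}\Big\}+\Big|\int|y|^\ell\,\tau(dy)\Big|.
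\end{equation}
In both cases,
\begin{equation}\label{dirac}
\|\delta_x-\delta_y\|\le2+|x|^\ell+|y|^\ell\le(w(x)+w(y))^2.
\end{equation}
The next lemma restates the law of large numbers and the usual description of Wasserstein convergence. It is checked in the Appendix.

\begin{lemma}\label{topology}
Almost surely $\|m^N-m_0\|\to0$. Moreover, $D(\mu,m_0)\to0$ when $\|\mu-m_0\|\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{growth}, $\ld U(m_0,\zeta_1)$ is square integrable. In view of \eqref{vonmises}, the classical CLT and Slutsky's lemma, it suffices to prove that $Z_N:=\sqrt NR(m^N)\to0$ in probability.

\medskip
\noindent{\bf First step: the remainder near $m_0$.}
We have $R(m_0)=0$, and $\ld R(\mu,x)=\ld U(\mu,x)-\ld U(m_0,x)$ on $B(m_0,r)$. By Lemma \ref{topology} and \eqref{cont}, we can fix $\rho\in(0,1]$ such that the convex set $\cB=\{\mu\in\cP_\ell(\R^d):\|\mu-m_0\|<\rho\}$ lies in $B(m_0,r)$ and
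\begin{equation}\label{small}
\Big|\ld R(\mu,x)\Big|\le\omega(\|\mu-m_0\|)\,w(x),\qquad\mu\in\cB,\ x\in\R^d,
\end{equation}
where $\omega:[0,\infty)\to[0,1]$ is nondecreasing and $\omega(t)\to0$ as $t\to0$. For $\mu\in\cB$, Lemma \ref{ftc} gives
\begin{equation}\label{Rg}
R(\mu)=\int g(\mu,x)\,(\mu-m_0)(dx),\qquad g(\mu,x):=\int_0^1\ld R\big(m_0+s(\mu-m_0),x\big)\,ds,
\end{equation}
and $g$ also obeys the bound \eqref{small}. Put $g(\mu,\cdot)=0$ for $\mu\notin\cB$.

\medskip
\noindent{\bf Second step: testing the remainder against itself.}
Let
\[
\chi(\mu)=\Big(1-\frac{\|\mu-m_0\|}\rho\Big)\vee0,\qquad T(\mu)=\tanh\big(\sqrt NR(\mu)\big),\qquad H(\mu,x)=\chi(\mu)\,T(\mu)\,g(\mu,x).
\]
As $\chi$ vanishes outside $\cB$, \eqref{Rg} and Lemma \ref{exchange} yield
\begin{equation}\label{key}
\E\big[\chi(m^N)\,Z_N\tanh Z_N\big]=\sqrt N\,\E\big[H(m^N,\zeta_1)-H(\tm^N,\zeta_1)\big].
\end{equation}

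\medskip
\noindent{\bf Third step: effect of the exchange on the three factors.}
Let $S=w(\zeta_0)+w(\zeta_1)$, so that $S\ge1$ and $\E S^2<\infty$. By \eqref{dirac} and the inequality $1\wedge t\le\sqrt t$,
\begin{equation}\label{e1}
|\chi(m^N)-\chi(\tm^N)|\le1\wedge\frac{S^2}{\rho N}\le\frac S{\sqrt{\rho N}}.
\end{equation}
Suppose that $m^N$ and $\tm^N$ both lie in $\cB$. By Lemma \ref{ftc} and \eqref{small},
\begin{equation}\label{e2}
|T(m^N)-T(\tm^N)|\le\sqrt N\,|R(m^N)-R(\tm^N)|\le\frac S{\sqrt N}.
\end{equation}
The measures $m_0+s(m^N-m_0)$ and $m_0+s(\tm^N-m_0)$ differ by $\frac sN(\delta_{\zeta_1}-\delta_{\zeta_0})$, so \eqref{holder} gives
\begin{equation}\label{e3}
|g(m^N,\zeta_1)-g(\tm^N,\zeta_1)|\le\frac{CS^2}{N^\alpha}+2CS^{2(1-\alpha)}\Big(\frac{S^2}N\Big)^\alpha=\frac{3CS^2}{N^\alpha}.
\end{equation}
Now $|\chi|\le1$ and $|T|\le1$, while $|g(m^N,\zeta_1)|$ and $|g(\tm^N,\zeta_1)|$ are at most $\varepsilon_NS$, where
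\[
\varepsilon_N=\omega\big(\|m^N-m_0\|\vee\|\tm^N-m_0\|\big).
\]
Changing the three factors of $H$ one at a time, we obtain
\[
\sqrt N\,\big|H(m^N,\zeta_1)-H(\tm^N,\zeta_1)\big|\le S^2\Big(\frac{2\varepsilon_N}{\sqrt\rho}+3CN^{\frac12-\alpha}\Big).
\]
This also holds when $m^N$ or $\tm^N$ lies outside $\cB$. Indeed $\chi$ vanishes at that measure, so it is at most $S/\sqrt{\rho N}$ at the other one by \eqref{e1}.

Since $\varepsilon_N\le1$, $\varepsilon_N\to0$ almost surely by Lemma \ref{topology}, and $\alpha>\frac12$, dominated convergence shows that \eqref{key} tends to $0$. The function $z\tanh z$ is nonnegative and increases with $|z|$, and $\chi(m^N)\to1$ almost surely. Hence, for every $\eta>0$,
\[
\bP(|Z_N|>\eta)\le\bP\big(\chi(m^N)<\tfrac12\big)+\frac{2\,\E[\chi(m^N)Z_N\tanh Z_N]}{\eta\tanh\eta}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
The derivative of $R$ is used twice. In \eqref{Rg} it expresses $R(m^N)$ as an integral against $m^N-m_0$. In \eqref{e2} it shows that $Z_N$ depends so little on one observation that $\tanh Z_N$ may be put inside this integral. The second use is what spares us from expanding $\E Z_N^2$.
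\end{remark}

\section{An application in mean-field theory: fluctuations of interacting diffusions}\label{s4}

In this section $C$ denotes a finite constant which may change from line to line and does not depend on $N$.

\subsection{L-derivatives}
The L-derivative of $f:\cP_2(\R^d)\to\R$ is the function $\pmu f(\mu)(y)$ such that $\pmu f(\cL(\theta))(\theta)$ is the Fr\'echet gradient of $\theta\mapsto f(\cL(\theta))$ on the $L^2$ space of an atomless probability space. A function $f(\mu)$ or $f(x,\mu)$ is of class $\cM_k$ if all derivatives $\partial_{y_n}^{\beta_n}\cdots\partial_{y_1}^{\beta_1}\partial_x^j\pmu^nf$ of total order between $1$ and $k$ exist, are bounded, and are Lipschitz, with the metric $W_2$ in the measure variable.

We use two standard facts from \cite[Volume I, Chapter 5]{CD}. If $f\in\cM_2$, then $f$ has the linear functional derivative
\begin{equation}\label{link}
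\ld f(\mu,x)=\int_0^1\pmu f(\mu)(sx)\cdot x\,ds.
\end{equation}
Moreover, with $\mu_\bx=\frac1N\sum_i\delta_{x_i}$, the function $\bx\mapsto f(\mu_\bx)$ is $C^2$ on $(\R^d)^N$, and
\begin{equation}\label{proj}
\begin{aligned}
\nabla_{x_i}f(\mu_\bx)&=\frac1N\pmu f(\mu_\bx)(x_i),\\
\nabla^2_{x_i}f(\mu_\bx)&=\frac1N\partial_y\pmu f(\mu_\bx)(x_i)+\frac1{N^2}\pmu^2f(\mu_\bx)(x_i,x_i).
\end{aligned}
\end{equation}

A function $\varphi$ with bounded L-derivative is Lipschitz for $W_1$. Indeed, with $\theta_s=(1-s)\theta_0+s\theta_1$,
\[
\varphi(\cL(\theta_1))-\varphi(\cL(\theta_0))=\int_0^1\E\big[\pmu\varphi(\cL(\theta_s))(\theta_s)\cdot(\theta_1-\theta_0)\big]\,ds.
\]
For $f\in\cM_2$ this applies to $\pmu f(\cdot)(y)$, uniformly in $y$. For $f\in\cM_3$, differentiating the identity in $y$ gives the same conclusion for $\partial_y\pmu f(\cdot)(y)$.

\begin{lemma}\label{M2}
Let $f\in\cM_2$ and $m_0\in\cP_2(\R^d)$. Then Theorem \ref{main} applies to $f$ with $\ell=2$ and $\alpha=1$. Moreover $|\E f(m^N)-f(m_0)|\le C/N$, where $C$ depends only on $m_0$ and $\sup|\pmu^2f|$.
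\end{lemma}

\begin{proof}
By \eqref{link}, $|\ld f(\mu,x)|\le C|x|$ and $|\ld f(\mu_2,x)-\ld f(\mu_1,x)|\le C|x|W_1(\mu_1,\mu_2)$. This gives \eqref{growth}, and also \eqref{cont} because $W_1\le D$. It gives \eqref{holder} because
\[
|x|W_1(\mu_1,\mu_2)\le\int|x||y|\,|\mu_2-\mu_1|(dy)\le|x|^2W_0(\mu_1,\mu_2)+\frac12\int|y|^2|\mu_2-\mu_1|(dy).
\]
Finally, apply Lemmas \ref{ftc} and \ref{exchange} with $H(\mu,x)=\int_0^1\ld f(m_0+s(\mu-m_0),x)\,ds$. They bound $|\E f(m^N)-f(m_0)|$ by $\frac CN\E[|\zeta_1||\zeta_1-\zeta_0|]$.
\end{proof}

\subsection{Mean-field fluctuation}
Let $(\xi_i)_{i\ge0}$ be i.i.d.\ with law $\nu$ and let $(W^i)_{i\ge1}$ be independent $d'$-dimensional Brownian motions, independent of the $\xi_i$. Consider the particles in $\R^d$ and their i.i.d.\ McKean--Vlasov counterparts
\begin{align*}
dY^i_t&=b(Y^i_t,\mu^N_t)\,dt+\sigma(Y^i_t,\mu^N_t)\,dW^i_t,&Y^i_0&=\xi_i,&\mu^N_t&=\frac1N\sum_{j=1}^N\delta_{Y^j_t},\\
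dX^i_t&=b(X^i_t,\mu^\infty_t)\,dt+\sigma(X^i_t,\mu^\infty_t)\,dW^i_t,&X^i_0&=\xi_i,&\mu^\infty_t&=\cL(X^1_t).
\end{align*}
Put $a=\sigma\sigma^T$ and $\bY=(Y^1,\dots,Y^N)$. Given $\Phi:\cP_2(\R^d)\to\R$, let $\cV(t,\nu)=\Phi(\mu^\infty_t)$, regarded as a function of time and of the initial law. We quote two published results.

\begin{itemize}
\item[(A)] \emph{Master equation} (\cite[Theorem 7.2]{BLPR} for $k=2$, and \cite[Theorem 2.15]{CST}). Let $k\ge2$, and let $\Phi$ and the entries of $b$ and $\sigma$ be in $\cM_k$. Then $\cV(t,\cdot)\in\cM_k$ with constants locally uniform in $t$. The function $\cV$ and these derivatives are jointly continuous, $\cV$ is $C^1$ in $t$, and
\begin{equation}\label{master}
\partial_t\cV(t,\mu)=\int\Big[b(y,\mu)\cdot\pmu\cV(t,\mu)(y)+\frac12\Tr\big(a(y,\mu)\,\partial_y\pmu\cV(t,\mu)(y)\big)\Big]\mu(dy).
\end{equation}
\item[(B)] \emph{Propagation of chaos} (\cite{Sz} and \cite[Volume II, Section 2.1]{CD}). If $b$ and $\sigma$ are Lipschitz and $\nu\in\cP_2(\R^d)$, both systems are well posed, and $\E[|Y^1_t-X^1_t|^2+W_2^2(\mu^N_t,\mu^\infty_t)]\to0$ for each $t$.
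\end{itemize}
If $\nu\in\cP_8(\R^d)$, linear growth of the coefficients and Gronwall's lemma also bound $\E|Y^1_t|^8$ and $\E|X^1_t|^8$, uniformly in $N$ and locally uniformly in $t$.

The next statement is given in \cite[Theorem 4.13]{JT} for the class $\cM_5$ and $\nu\in\cP_{12}(\R^d)$, with the further assumption that $\nu$ is a Dirac mass or that $b$ and $\sigma$ are bounded.

\begin{theorem}
Let $\Phi$ and the entries of $b$ and $\sigma$ be in $\cM_3$, and let $\nu\in\cP_8(\R^d)$. Set $h(t,y,\mu)=\sigma(y,\mu)^T\pmu\cV(t,\mu)(y)$. Then $F^N=\sqrt N(\Phi(\mu^N_\cdot)-\Phi(\mu^\infty_\cdot))$ converges weakly in $C([0,\infty),\R)$ to a centred Gaussian process $L$ with
\begin{multline}\label{cov}
\E[L_tL_{t'}]=\Cov\Big(\ld\cV(t,\nu,\xi_1),\ld\cV(t',\nu,\xi_1)\Big)\\
+\E\int_0^{t\wedge t'}h(t-s,X^1_s,\mu^\infty_s)\cdot h(t'-s,X^1_s,\mu^\infty_s)\,ds.
\end{multline}
\end{theorem}

\begin{proof}
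It suffices to work on a fixed compact time interval. As in \cite{JT,ST}, apply It\^o's formula to $s\mapsto\cV(t-s,\mu^N_s)$, using \eqref{proj} and \eqref{master}. This gives $F^N=G^N+I^N+\Theta^N$, where
\begin{align*}
G^N_t&=\sqrt N\big(\cV(t,\mu^N_0)-\E\cV(t,\mu^N_0)\big),\qquad
I^N_t=\frac1{\sqrt N}\sum_{i=1}^N\int_0^th(t-s,Y^i_s,\mu^N_s)\cdot dW^i_s,\\
\Theta^N_t&=\sqrt N\big(\E\cV(t,\mu^N_0)-\cV(t,\nu)\big)\\
&\qquad+\frac1{2N^{3/2}}\sum_{i=1}^N\int_0^t\Tr\big(a(Y^i_s,\mu^N_s)\,\pmu^2\cV(t-s,\mu^N_s)(Y^i_s,Y^i_s)\big)\,ds.
\end{align*}
We take the continuous version $F^N-G^N-\Theta^N$ of $I^N$. By (A), Lemma \ref{M2} and the moment bounds, $\E\sup_t|\Theta^N_t|\le C/\sqrt N$, so $\Theta^N$ may be discarded.

\medskip
\noindent{\bf First step: finite-dimensional distributions.}
Replace $(Y^i_s,\mu^N_s)$ by $(X^i_s,\mu^\infty_s)$ in $I^N_t$. By It\^o's isometry and symmetry, the mean square error is
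\[
\int_0^t\E\big|h(t-s,Y^1_s,\mu^N_s)-h(t-s,X^1_s,\mu^\infty_s)\big|^2ds.
\]
It tends to $0$ by (B), since $h$ is continuous and both terms are bounded in $L^4$. Applying Lemma \ref{M2} and Theorem \ref{main} to $\cV(t,\cdot)$, we find that $F^N_t-N^{-1/2}\sum_{i=1}^N\psi^i_t\to0$ in probability, where
\[
\psi^i_t=\ld\cV(t,\nu,\xi_i)-\E\Big[\ld\cV(t,\nu,\xi_1)\Big]+\int_0^th(t-s,X^i_s,\mu^\infty_s)\cdot dW^i_s.
\]
The $\psi^i$ are i.i.d., centred and square integrable. Their covariance is \eqref{cov}, because the stochastic integral has conditional mean zero given $\xi_i$. The multivariate CLT gives the convergence of the finite-dimensional distributions.

\medskip
\noindent{\bf Second step: tightness.}
Let $q_i(\bx)=1+|x_i|^2+\frac1N\sum_j|x_j|^2$. The functions $b$, $\sigma$, $\pmu\cV$ and $\partial_y\pmu\cV$ are Lipschitz in $(y,\mu)$ with the metric $W_1$, and the last two are bounded. So the integrand in \eqref{master} has local Lipschitz constant at most $Cq_j(\bx)$ at $(x_j,\mu_\bx)$. Moving $x_i$ by a distance $\eta$ moves $\mu_\bx$ by at most $\eta/N$ in $W_1$. Hence the local Lipschitz constant of $\partial_t\cV(t,\mu_\bx)$ in $x_i$ is at most
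\[
\frac CNq_i(\bx)+\frac C{N^2}\sum_{j=1}^Nq_j(\bx)\le\frac{3C}Nq_i(\bx).
\]
Integrating in time, and using \eqref{proj} and the boundedness of $\pmu\cV$, we obtain
\begin{equation}\label{time}
\big|\pmu\cV(t,\mu_\bx)(x_i)-\pmu\cV(t',\mu_\bx)(x_i)\big|\le C\big(1\wedge(q_i(\bx)|t-t'|)\big).
\end{equation}

For a symmetric square integrable $f$, the Efron--Stein inequality \cite{ES} states that
\[
\Var f(\xi_1,\dots,\xi_N)\le\frac N2\,\E\big|f(\xi_1,\xi_2,\dots,\xi_N)-f(\xi_0,\xi_2,\dots,\xi_N)\big|^2.
\]
Take $f(\bx)=\cV(t,\mu_\bx)-\cV(t',\mu_\bx)$, whose gradient in $x_1$ is controlled by \eqref{proj} and \eqref{time}. Then
\[
\E|G^N_t-G^N_{t'}|^2\le C|t-t'|^2\,\E\big[|\xi_1-\xi_0|^2(q_1(\bY_0)+|\xi_0|^2)^2\big]\le C|t-t'|^2.
\]
Next, $|\sigma(x_i,\mu_\bx)|^2\le Cq_i(\bx)$, and the square of \eqref{time} is at most $Cq_i(\bx)|t-t'|$. For $t'<t$, the Burkholder--Davis--Gundy inequality and the bound on the eighth moments therefore give
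\[
\E|I^N_t-I^N_{t'}|^4\le C\,\E\bigg[\bigg(\frac1N\sum_{i=1}^N\Big((t-t')\int_0^{t'}q_i(\bY_s)^2ds+\int_{t'}^tq_i(\bY_s)\,ds\Big)\bigg)^2\bigg]\le C(t-t')^2.
\]
Since $I^N_0=0$ and $G^N_0$ converges in law, Kolmogorov's criterion shows that $(G^N)$ and $(I^N)$ are tight. Hence so is $(F^N)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{topology}]
Suppose that $m_0$ is discrete, so that $D(\mu,m_0)=\|\mu-m_0\|$. By the strong law of large numbers, almost surely $(1+|y|^\ell)m^N(\{y\})\to(1+|y|^\ell)m_0(\{y\})$ at each of the countably many atoms $y$ of $m_0$, and the sums over $y$ converge as well. Scheff\'e's lemma gives $\|m^N-m_0\|\to0$.

Suppose that $m_0$ is not discrete. The supremum in \eqref{norm} metrises weak convergence of probability measures, and $m^N\to m_0$ weakly almost surely \cite[Theorems 11.3.3 and 11.4.1]{D02}. Together with the strong law for the variables $|\zeta_i|^\ell$, this proves the first claim.

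Now let $\|\mu_n-m_0\|\to0$. By Skorokhod's representation theorem there are random vectors $\theta_n\to\theta$ almost surely, with laws $\mu_n$ and $m_0$. Thus $\underline W(\mu_n,m_0)\to0$. If $\ell>0$, we also have $\E|\theta_n|^\ell\to\E|\theta|^\ell$. By Scheff\'e's lemma the variables $|\theta_n|^\ell$ are uniformly integrable, and hence so are the $|\theta_n-\theta|^\ell$. Therefore $W_\ell(\mu_n,m_0)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. D. Boos and R. J. Serfling, A note on differentials and the CLT and LIL for statistical functions, with application to M-estimates, \emph{Ann. Statist.} 8 (1980), 618--624.

\bibitem{BE} O. Bousquet and A. Elisseeff, Stability and generalization, \emph{J. Mach. Learn. Res.} 2 (2002), 499--526.

\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer, Mean-field stochastic differential equations and associated PDEs, \emph{Ann. Probab.} 45 (2017), 824--878.

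\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I, II}, Springer, 2018.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse, Weak quantitative propagation of chaos via differential calculus on the space of measures, \emph{Ann. Appl. Probab.} 32 (2022), 1929--1969; arXiv:1901.02556. Theorem number as cited in \cite{JT}.

\bibitem{Ch} S. Chatterjee, Stein's method for concentration inequalities, \emph{Probab. Theory Related Fields} 138 (2007), 305--321.

\bibitem{CSA} Q. Chen, V. Syrgkanis and M. Austern, Debiased machine learning without sample-splitting for stable estimators, arXiv:2206.01825 (2022).

\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan, From the master equation to mean field game limit theory: a central limit theorem, \emph{Electron. J. Probab.} 24 (2019).

\bibitem{D90} R. M. Dudley, Nonlinear functionals of empirical measures and the bootstrap, in \emph{Probability in Banach Spaces 7}, Birkh\"auser, 1990, 63--82.

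\bibitem{D02} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{FJ} R. Flenghi and B. Jourdain, Central limit theorem over non-linear functionals of empirical measures: beyond the iid setting, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} (2025); arXiv:2204.06482.

\bibitem{JT} B. Jourdain and A. Tse, Central limit theorem over non-linear functionals of empirical measures with applications to the mean-field fluctuation of interacting diffusions, \emph{Electron. J. Probab.} 26 (2021), 1--34; arXiv:2002.01458.

\bibitem{vM} R. von Mises, On the asymptotic distribution of differentiable statistical functions, \emph{Ann. Math. Statist.} 18 (1947), 309--348.

\bibitem{PW} M. Podolskij and F. Wunderlich, A functional central limit theorem for particle systems under polynomial growth conditions, with applications to statistics, arXiv:2610.34347 (2026).

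\bibitem{Stein} C. Stein, \emph{Approximate Computation of Expectations}, Institute of Mathematical Statistics, 1986.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{ST} L. Szpruch and A. Tse, Antithetic multilevel sampling method for nonlinear functionals of measure, \emph{Ann. Appl. Probab.} 31 (2021), 1100--1139.

\end{thebibliography}

\end{document}
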